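\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{\bf Completeness of the Darboux Transformation and Finite-Energy Solutions of the Heisenberg Ferromagnetic Equation with Self-Consistent Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The M-XCIX equation is an integrable Heisenberg ferromagnet coupled to a self-consistent potential. We prove that the Darboux transformation generates all of its finite-energy solutions. Each one is a limit of $n$-fold Darboux transforms of the solution of the ordinary Heisenberg equation with the same initial value. This solves the Cauchy problem for arbitrary finite-energy data. If the background potential is antiparallel to the spin, there is exactly one global solution, and it is given by a product formula. If it is parallel, every datum has a continuum of solutions. In both cases the energy is found exactly.
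\end{abstract}

\section{Introduction}

Much of the interest of integrable equations lies in their exact solutions, and the Darboux transformation (DT) is one of the shortest ways to them. Finitely many steps from a simple seed give only very special solutions, however. It is natural to ask how much of the solution space the DT can reach.

We answer this question for the M-XCIX equation. It couples the Heisenberg ferromagnetic equation (HFE) for a spin $S$ to a vector potential $W$, and is equivalent to the sharp-line nonlinear Schr\"odinger--Maxwell--Bloch system \cite{Zh}. Yersultanova et al.\ \cite{Y} constructed its $n$-fold DT and a 1-soliton solution. Higher-order Darboux solutions are known for the optical counterparts \cite{HXP,LHP}, and general multi-solitons for the Maxwell--Bloch system without dispersion \cite{Li}.

The closest results on the Cauchy problem also concern the system without dispersion. Li and Miller \cite{LM} treated Schwartz pulses supported on a half-line, with no eigenvalues or spectral singularities. They constructed the unique causal solution and showed that uniqueness fails without causality. Spontaneous solutions in an amplifier go back to \cite{Z,GZM}, and well-posedness for a broadened line is studied in \cite{BPZ}. The dispersive term of the M-XCIX equation destroys causality, and we know of no earlier existence or uniqueness theorem for its general data.

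Here the initial spin $S_0$ is only assumed to have finite energy $E(S_0)=\int|S_{0x}|^2dx$. Let $S^{[0]}$ be the solution of the HFE with this initial value. We prove the following.
\begin{itemize}
\item The finite-energy solutions with initial value $S_0$ correspond one-to-one to the bounded functions $w(t)\in\R^3$. Each is a limit of $n$-fold DTs of $S^{[0]}$ whose spectral parameters approach the pole $\lambda=-\omega$ of the Lax pair (Theorem 1).
\item If $W-bS\to0$ as $x\to-\infty$ and $b<0$, the solution is unique and global, and
\[
S(t)=\lim_{n\to\infty}\big(\mathcal D_{|b|t/n}\big)^nS^{[0]}(t),
\]
where $\mathcal D_\epsilon$ is a one-fold DT at $\lambda=-\omega+i\epsilon$ (Theorem 2).
\item If $b>0$, every $S_0$ has a continuum of solutions with energy $E(S_0)+16bt$, and all possible energy histories are classified (Theorem 3).
\end{itemize}
Several ingredients have precedents. The idea that a source term is an infinitesimal DT is familiar, and our product formula is of Lie--Trotter type. Limits of iterated DTs give the rogue waves of infinite order \cite{BLM,BM} and a continuous binary DT for the KdV equation \cite{R}. The factorization in Theorem 1 follows the loop group view of dressing \cite{TU}. Scattering data and trace formulas for $L^2$ potentials are developed in \cite{KT}.

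Section 2 sets up the equation and its Lax representation at finite energy. Section 3 treats the one-fold, $n$-fold and infinite-fold DT. The Cauchy problem is solved in section 4, and section 5 concludes.

\section{The M-XCIX equation}

For a real constant $\omega\ne0$, the equation is
\begin{equation}
iS_t+\tfrac12[S,S_{xx}]+\tfrac1\omega[S,W]=0,\qquad iW_x+\omega[S,W]=0,\qquad S^2=I.
\end{equation}
We identify $A\in\R^3$ with the matrix $A_j\sigma_j$, so that $AB=(A\cdot B)I+iA\times B$. The equation becomes
\begin{equation}\label{eq}
S_t+(S\times S_x)_x+\tfrac2\omega S\times W=0,\qquad W_x+2\omega S\times W=0,\qquad |S|=1.
\end{equation}
The case $W=0$ is the HFE.

A \emph{finite-energy solution} on $\R\times[0,T]$ is a distributional solution of \eqref{eq} with $S$ continuous, $E(S(t))\le K$ and $|W|\le\rho$, for some constants $K,\rho$. The second equation shows that $W$ is Lipschitz in $x$ and that $|W|$ does not depend on $x$. Testing the first against a bump function of width $|t-t'|^{1/2}$ gives
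\begin{equation}\label{hol}
|S(x,t)-S(x',t')|\le C\big(|x-x'|^{1/2}+|t-t'|^{1/4}\big),\qquad C=C(K,\rho,\omega).
\end{equation}

\subsection{Lax representation}

Throughout the paper,
\[
\zeta=\lambda+\omega,\qquad y=\im\lambda,\qquad \kappa=\frac i\zeta-\frac i\omega,\qquad h=\re\kappa=\frac{y}{|\zeta|^2}.
\]
Equation \eqref{eq} is equivalent to $U_t-V_x+[U,V]=0$ for the system \cite{Zh,Y}
\begin{equation}\label{lax}
\Phi_x=U\Phi,\quad \Phi_t=V\Phi,\qquad U=-i\lambda S,\quad V=-2i\lambda^2S+\lambda SS_x+\kappa W.
\end{equation}
The \emph{Bloch vector} of a column $\psi\ne0$ is the unit vector with components $\nu_j=\psi^\dagger\sigma_j\psi/|\psi|^2$. We also put $\psi^\perp=(-\bar\psi_2,\bar\psi_1)^T$. If $\psi$ solves \eqref{lax}, then $\psi^\perp$ solves it at $\bar\lambda$, and
\begin{align}
\partial_x\ln|\psi|&=y\,\nu\cdot S,\label{lx}\\
\partial_t\ln|\psi|&=2\im(\lambda^2)\,\nu\cdot S-y\,\nu\cdot(S\times S_x)+h\,\nu\cdot W,\label{lt}\\
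\nu_x&=2\re\lambda\;S\times\nu+2y\big(S-(\nu\cdot S)\nu\big).\label{nx}
\end{align}

\begin{lemma}\label{fund}
For a finite-energy solution and $\lambda\ne-\omega$, system \eqref{lax} has a unique continuous $H^1_{loc}$ matrix solution with $\Phi(0,0)=I$. It is holomorphic in $\lambda$, equals $I$ at $\lambda=0$, and satisfies $\det\Phi=1$, $\Phi(\bar\lambda)^\dagger=\Phi(\lambda)^{-1}$ and
\begin{equation}\label{gr}
\ln\|\Phi(x,t;\lambda)\|\le C(1+|\lambda|^2)+\rho t|h|.
\end{equation}
On bounded sets of $x$, the constant $C$ depends only on $K,T$, and the modulus of continuity of $\Phi$ in $(x,t)$ depends only on $K,T,\rho,\omega,\lambda$. If $W=0$, then $\Phi$ is entire in $\lambda$.
\end{lemma}

\begin{proof}
Let $U^\delta,V^\delta$ be mollifications in $(x,t)$. Since $U$ is continuous and $V\in L^2_{loc}$,
\[
R^\delta:=U^\delta_t-V^\delta_x+[U^\delta,V^\delta]=[U^\delta,V^\delta]-[U,V]^\delta\to0\quad\text{in }L^1_{loc}.
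\]
By Fubini's theorem there are a point $x_0$ and a sequence $\delta\to0$, both independent of $\lambda$, such that $V(x_0,\cdot)\in L^1(0,T)$ and $V^\delta(x_0,\cdot)\to V(x_0,\cdot)$ in $L^1_{loc}(0,T)$. Define $\Phi$ by solving the $t$-equation on the line $x=x_0$, with $\Phi(x_0,T/2)=I$, and then the $x$-equation. Define $\Phi^\delta$ likewise. Then $\Phi^\delta\to\Phi$ locally uniformly for $0<t<T$.

The defect $D=\Phi^\delta_t-V^\delta\Phi^\delta$ vanishes at $x_0$ and obeys $D_x=U^\delta D+R^\delta\Phi^\delta$. Hence $D\to0$ in $L^1_{loc}$, and $\Phi_t=V\Phi$. We normalize by multiplying on the right by $\Phi(0,0)^{-1}$.

Uniqueness holds because the quotient of two solutions has zero gradient. The algebraic properties follow because $U,V$ are traceless, vanish at $\lambda=0$, and obey $U(\bar\lambda)^\dagger=-U(\lambda)$, $V(\bar\lambda)^\dagger=-V(\lambda)$. Averaging \eqref{lt} over $0<x<1$ and using \eqref{lx} gives \eqref{gr}. Finally, $\|\Phi_x\|\le C$ and $\|\Phi_t\|\le C(1+|S_x|)$ locally, and averaging over short intervals gives the modulus of continuity.
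\end{proof}

\subsection{Jost solutions}

Let $f\not\equiv0$ be holomorphic, with $|f|\le1$, for $y>0$. Put
\[
m(f)=\inf_{y>0}\frac{-\ln|f|}{h},\qquad\text{so that}\quad|f|\le e^{-m(f)h}.
\]
Up to normalization, $m(f)$ is the mass at $-\omega$ of the measure defining the singular inner factor of $f$.

For a nonnegative function $F(\lambda)$, we write $F\approx e^{ch}$ if $h^{-1}\ln F\to c$ as $\zeta\to0$ along almost every ray in the upper half-plane. The Ahlfors--Heins theorem \cite{AH}, in the variable $-1/\zeta$, states that
\begin{equation}\label{AH}
|f|\approx e^{-m(f)h}.
\end{equation}

\begin{lemma}\label{jost}
Let $E(S)<\infty$ and $y>0$. The equation $\psi_x=U\psi$ has solutions $\psi_\pm$, holomorphic in $\lambda$, with Bloch vectors $\nu_\pm$ and the following properties.
\begin{enumerate}
\item[(a)] $|\psi_\pm|\le e^{\mp yx}$. As $x\to\pm\infty$, we have $e^{\pm yx}|\psi_\pm|\to1$ and $\nu_\pm\pm S\to0$. Every solution that tends to $0$ at $\pm\infty$ is a multiple of $\psi_\pm$.
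\item[(b)] The function $a=\det(\psi_-,\psi_+)$ satisfies $|a|\le1$ and $|1-a|\le E(S)/(8y)$. Moreover $y(1-a)\to E(S)/8$ as $y\to\infty$ with $\re\lambda$ fixed.
\item[(c)] $|\psi_\pm(x)|\approx1$ for every $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the standard gauge transformation \cite{ZT}. Let $g(x)\in SU(2)$ solve $g_x=-\frac12SS_xg$ with $g^{-1}Sg=\sigma_3$ at $x=0$. Then $g^{-1}Sg=\sigma_3$ everywhere, and
\[
\tfrac12g^{-1}SS_xg=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix},\qquad |q|=\tfrac12|S_x|.
\]
For $\psi_-=e^{-i\lambda x}g\mu$, the equation reads $\mu_{1x}=q\mu_2$, $\mu_{2x}=2i\lambda\mu_2-\bar q\mu_1$. We solve it in the form
\begin{equation}\label{vol}
\mu_1(x)=1+\int_{-\infty}^xq\mu_2\,dz,\qquad \mu_2(x)=-\int_{-\infty}^xe^{2i\lambda(x-z)}\bar q\mu_1\,dz.
\end{equation}
Put $E_X=\int_{-\infty}^X|S_x|^2dx$. By Young's inequality, the resulting operator acting on $\mu_1\in L^\infty(-\infty,X)$ has norm at most $E_X/(8y)$. It is therefore a contraction for very negative $X$. This gives a solution, holomorphic in $\lambda$, with $\mu\to(1,0)^T$ at $-\infty$.

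Since $(|\mu|^2)_x=-4y|\mu_2|^2$, we have $|\mu|\le1$, and so $|1-\mu_1(X)|\le E_X/(8y)$ for all $X$. The solution $\psi_+$ is constructed symmetrically, with $e^{-i\lambda x}g^{-1}\psi_+\to(0,1)^T$ at $+\infty$. Constancy of Wronskians gives the last claim of (a), and also $a=\mu_1(+\infty)$. As $y\to\infty$, the kernel $2ye^{2i\lambda z}1_{z>0}$ is an approximate identity and $\mu_1\to1$ uniformly. This proves (b).

For (c), let $f=\mu_1(X;\cdot)$ with $X$ a negative integer. Letting $\zeta=iy\to i\infty$ in
\[
1-E_X/(8y)\le|f|\le e^{-m(f)h}
\]
gives $m(f)\le E_X/8$. By \eqref{lx}, $e^{yx}\ge|\psi_-(x)|\ge e^{-y|x-X|+yX}|f|$. Now apply \eqref{AH} and let $X\to-\infty$. The proof for $\psi_+$ is the same.
\end{proof}

We define the \emph{resonant energy} of $S$ by
\begin{equation}
M(S)=8\,m(a).
\end{equation}
The argument for (c) shows that $0\le M(S)\le E(S)$. If $S_x$ has compact support, then $a$ is entire and $M(S)=0$. For a fixed $S$, we have $M(S)=0$ for all but countably many $\omega$, since a measure has only countably many atoms.

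\subsection{Time evolution}

Let $\psi_\pm(x,t)$ denote the Jost solutions of $S(\cdot,t)$.

\begin{lemma}\label{evol}
For every finite-energy solution with initial value $S_0$, the limits
\[
\gamma_\pm(t)=\lim_{x\to\pm\infty}\int_0^t(S\cdot W)(x,s)\,ds
\]
exist, and
\begin{gather}
\Phi(x,t)\psi_\pm(0,0)=c_\pm\psi_\pm(x,t),\qquad \ln|c_\pm|=\mp\big(2t\im(\lambda^2)+h\gamma_\pm(t)\big),\label{c}\\
|\Phi(x,t)\psi_\pm(0,0)|\approx e^{\mp\gamma_\pm(t)h},\label{type}\\
E(S(t))-E(S_0)=M(S(t))-M(S_0)=8\big(\gamma_-(t)-\gamma_+(t)\big).\label{bal}
\end{gather}
\end{lemma}

\begin{proof}
Let $\psi=\Phi\psi_-(0,0)$, and integrate \eqref{lt} over $J\times[0,t]$, where $J=[x,x+1]$. The result is bounded uniformly in $x$. By \eqref{lx}, $|\psi(x,t)|\le C|\psi(x,0)|$. Thus $\psi(\cdot,t)$ decays at $-\infty$ and equals $c_-\psi_-(\cdot,t)$.

Now let $x\to-\infty$ in the integrated identity. At each time, $\nu-S\to0$ and $\|S_x\|_{L^2(J)}\to0$. Dominated convergence gives
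\[
\ln|c_-|=2t\im(\lambda^2)+h\lim_{x\to-\infty}\int_0^t\!\!\int_JS\cdot W.
\]
Since $(S\cdot W)_x=S_x\cdot W$, the average over $J$ may be replaced by the value at $x$. The argument at $+\infty$ is the same. This proves \eqref{c}, and \eqref{type} follows from Lemma \ref{jost}(c).

Taking determinants in \eqref{c} gives $|a(\lambda,t)|=|a(\lambda,0)|e^{h(\gamma_+-\gamma_-)}$. The definition of $M$ and Lemma \ref{jost}(b) now give \eqref{bal}.
\end{proof}

All our uniqueness statements come from the next lemma.

\begin{lemma}\label{rig}
Let two finite-energy solutions have the same $S_0$, and put $G=\Phi_1\Phi_2^{-1}$. Suppose that, for each $(x,t)$, we have $\limsup h^{-1}\ln\|G\|\le0$ as $\zeta\to0$ along almost every ray in the upper half-plane. Then the two solutions coincide.
\end{lemma}

\begin{proof}
For matrices with columns $A_j,B_j$ we have
\begin{equation}\label{adj}
\|(A_1,B_1)(A_2,B_2)^{-1}\|\le\frac{|A_1||B_2|+|B_1||A_2|}{|\det(A_2,B_2)|}.
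\end{equation}
Fix $(x,t)$ and take $A_j=\Phi_j\psi_-(0,0)$, $B_j=\Phi_j\psi_+(0,0)$. For $y\ge y_0=1+E(S_0)/4$ we have $|a(\lambda,0)|\ge\frac12$ and $h\le1$. Hence \eqref{c} and Lemma \ref{jost}(a) give $\|G\|\le4e^{2\rho t}$ there.

For real $\zeta\neq0$, $G$ is unitary. In the half-strips $0\le y\le y_0$, $|\re\zeta|\ge1$, it is $O(e^{C|\lambda|^2})$ by \eqref{gr}. It is therefore bounded in them by the Phragm\'en--Lindel\"of principle. So $G$ is bounded for $y\ge0$, $|\zeta|\ge1$. Together with \eqref{gr}, this gives $\|G\|\le Ce^{2\rho th}$ for all $y>0$.

For an entry $G_{jk}\not\equiv0$, put $f=C^{-1}G_{jk}e^{-2i\rho t/\zeta}$. Then $|f|\le1$, and the hypothesis and \eqref{AH} give $m(f)\ge2\rho t$. This means that $|G_{jk}|\le C$ for $y>0$. Since $G(\bar\lambda)^\dagger=G(\lambda)^{-1}$ and $\det G=1$, the matrix $G$ is also bounded for $y<0$. By Liouville's theorem it equals its value $I$ at $\lambda=0$. Hence $\Phi_1=\Phi_2$, so $U_1=U_2$ and $V_1=V_2$.
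\end{proof}

Sulem, Sulem and Bardos \cite{SSB} proved that, for every unit field $S_0$ with $S_{0x}\in L^2$, the HFE has a global weak solution with $|S|=1$ and $S_x\in L^\infty(\R_+;L^2)$. It is continuous by the estimate \eqref{hol}, conserves energy by \eqref{bal}, and is unique by Lemma \ref{rig}. We denote it by $S^{[0]}$.

\section{Darboux transformation}

\subsection{One-fold DT}

We apply the DT of \cite{Y} to a finite-energy solution $S$ of the HFE. Let $\epsilon\ge0$ and $\lambda_1=-\omega+i\epsilon$. Let $\psi\neq0$ solve \eqref{lax} at $\lambda_1$, with Bloch vector $\nu$. Put
\begin{equation}
N=(-\omega I+i\epsilon\nu)^{-1},\qquad L=I-\lambda N,\qquad S'=NSN^{-1}.
\end{equation}
The matrix $N$ is a multiple of a unitary matrix, so $|S'|=1$. Uniformly in $(x,t)$,
\begin{equation}\label{small}
S'=S+\frac{2\epsilon}\omega\,S\times\nu+O(\epsilon^2).
\end{equation}

\begin{lemma}\label{dt}
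$S'$ is a finite-energy solution of the HFE, $L\Phi$ solves its Lax system, and
\begin{equation}\label{en}
|S'_x|^2=|S_x|^2+8\epsilon\,(\nu\cdot S)_x.
\end{equation}
In particular, $E(S')\le E(S)+16\epsilon$.
\end{lemma}

\begin{proof}
For $\epsilon=0$ there is nothing to prove. Otherwise, differentiate the identities $L(\lambda_1)\psi=0$ and $L(\bar\lambda_1)\psi^\perp=0$. This shows that $U'=(L_x+LU)L^{-1}$ and $V'=(L_t+LV)L^{-1}$ have no poles at $\lambda_1,\bar\lambda_1$. They are thus polynomials in $\lambda$, and they vanish at $\lambda=0$. Comparing coefficients gives
\begin{gather*}
U'=-i\lambda S',\qquad N_x=i(S'-S),\\
V'=-2i\lambda^2S'+\lambda\big(NSS_xN^{-1}+2i(S-S')N^{-1}\big).
\end{gather*}
Put $B=N_xN^{-1}=i(S'-S)N^{-1}$. Then $S'_x=NS_xN^{-1}+[B,S']$ and $S'BS'=-B$. Therefore
\[
S'S'_x=NSS_xN^{-1}+2i(S-S')N^{-1}=iN\big(S\times(S_x+4\epsilon\nu)\big)N^{-1}.
\]
So $U',V'$ have the form \eqref{lax} with $W=0$. For $\lambda\ne\lambda_1,\bar\lambda_1$, the matrix $L\Phi$ is a continuous invertible $H^1_{loc}$ solution. Hence the zero-curvature equation holds in distributions, and $S'$ solves the HFE.

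The last display also gives
\[
|S'_x|^2=|S_x|^2+8\epsilon\,\nu\cdot S_x+16\epsilon^2\big(1-(\nu\cdot S)^2\big),
\]
which is \eqref{en} by \eqref{nx}.
\end{proof}

\subsection{$n$-fold DT}

Fix $\rho\ge0$, a step $0<\tau\le1$, numbers $0\le\epsilon_k\le\rho\tau$ and unit vectors $p_k$, for $k=0,1,\dots$. Starting from $S^{[0]}$, let $S^{[k+1]}$ be the DT of $S^{[k]}$ at $\lambda_k=-\omega+i\epsilon_k$. We use the eigenfunction whose Bloch vector $\nu_k$ satisfies $\nu_k(0,0)=p_k$.

Fix $\lambda\ne-\omega$ and let $\tau$ be small. Up to a scalar factor independent of $(x,t)$, the $k$-th Darboux matrix is
\begin{equation}\label{Lk}
L_k=\exp(\chi_k\nu_k),\qquad \chi_k=\frac12\ln\frac{1-\lambda/\lambda_k}{1-\lambda/\bar\lambda_k}=-\epsilon_k\kappa+O(\tau^2).
\end{equation}
Let $\Phi^{[k]}$ be the matrix of Lemma \ref{fund} for $S^{[k]}$. Comparing values at $(0,0)$ gives
\begin{equation}\label{Zk}
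L_{k-1}\cdots L_0\Phi^{[0]}=\Phi^{[k]}Z_k,\qquad Z_k=e^{\chi_{k-1}p_{k-1}}\cdots e^{\chi_0p_0}.
\end{equation}
We now let the order of the DT grow with time. For $k\tau\le t<(k+1)\tau$, put
\begin{equation}\label{diag}
S^\tau=S^{[k]}(x,t),\qquad W^\tau=-\frac{\epsilon_k}\tau\,\nu_k\big(x,(k+1)\tau\big),\qquad \Phi^\tau=\Phi^{[k]}(x,t)Z_k.
\end{equation}

\begin{lemma}\label{comp}
Let $\epsilon_k,p_k$ be chosen in any way for each $\tau$, with $\rho$ fixed. Every sequence $\tau\to0$ has a subsequence along which $S^\tau\to S$ locally uniformly on $\R\times[0,T]$ and $W^\tau\to W$ weak-$*$ in $L^\infty$. The limit is a finite-energy solution of \eqref{eq} with initial value $S_0$ and $|W|\le\rho$. For each $\lambda\ne-\omega$, $\Phi^\tau$ converges locally uniformly to its matrix $\Phi$.
\end{lemma}

\begin{proof}
By Lemma \ref{dt}, $E(S^{[k]})\le E(S_0)+16\rho k\tau$ at all times. For $k\tau\le T$, the functions $S^{[k]}$ and $\Phi^{[k]}$ therefore obey \eqref{hol} and Lemma \ref{fund} with uniform constants. The $Z_k$ are bounded for fixed $\lambda$. By \eqref{small} and \eqref{Lk}, replacing $k$ by $k+1$ changes $S^{[k]}$ and $\Phi^{[k]}Z_k$ by $O(\tau)$, locally uniformly. Thus $S^\tau$ and $\Phi^\tau$ are equicontinuous up to errors $O(\tau)$.

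Along a subsequence, they converge locally uniformly to continuous limits. We may also assume that $S^\tau_x$ converges weak-$*$ in $L^\infty(0,T;L^2)$, and $W^\tau$ weak-$*$ in $L^\infty$.

Between the times $k\tau$, the field $S^\tau$ solves the HFE and $\Phi^\tau$ solves its Lax system. By \eqref{small} and \eqref{Lk}, their jumps at time $(k+1)\tau$ are
\[
-\frac{2\tau}\omega\,S^\tau\times W^\tau+o(\tau)\qquad\text{and}\qquad \tau\kappa W^\tau\Phi^\tau+o(\tau).
\]
These expressions may be evaluated at any $t\in[k\tau,(k+1)\tau)$, and the errors are locally uniform. By \eqref{nx}, we also have $W^\tau_x=-2\omega S^\tau\times W^\tau+o(1)$.

Against a test function, the sum of the jumps is therefore a time integral up to $o(1)$. Every product that occurs has at most one factor that converges only weakly. So the limits satisfy \eqref{eq} and \eqref{lax}. The uniqueness in Lemma \ref{fund} identifies the limit of $\Phi^\tau$, so one subsequence serves for all $\lambda$.
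\end{proof}

\subsection{Infinite-fold DT}

Let $w\in L^\infty(0,T;\R^3)$, extended by zero. Define $Z_w(t;\lambda)$ by
\begin{equation}
\partial_tZ_w=\kappa\,w(t)Z_w,\qquad Z_w(0)=I,
\end{equation}
and choose the parameters of the $n$-fold DT by
\begin{equation}\label{par}
\epsilon_kp_k=-\int_{k\tau}^{(k+1)\tau}w(s)\,ds.
\end{equation}

\begin{theorem}\label{T1}
Let $E(S_0)<\infty$. With the choice \eqref{par}, the Darboux transforms $(S^\tau,W^\tau)$ converge as $\tau\to0$, in the sense of Lemma \ref{comp}, to a finite-energy solution $(S,W)$. The map $w\mapsto(S,W)$ is a bijection from $L^\infty(0,T;\R^3)$ onto the set of all finite-energy solutions of the M-XCIX equation with initial value $S_0$. The solution attached to $w$ has $|W(x,t)|=|w(t)|$. It is characterized by the property that
\begin{equation}\label{char}
\Phi(x,t;\lambda)\,Z_w(t;\lambda)^{-1}\ \text{ is bounded near }\lambda=-\omega\text{ for each }(x,t).
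\end{equation}
\end{theorem}

\begin{proof}
\emph{Convergence.} Each factor of $Z_k$ is $I+\kappa\int_{j\tau}^{(j+1)\tau}w\,ds+O(\tau^2)$. Hence $Z_k\to Z_w(t)$ for $k=\lfloor t/\tau\rfloor$. For any limit in Lemma \ref{comp}, it follows that $\Phi Z_w^{-1}=\lim\Phi^{[k]}$. By \eqref{gr} with $\rho=0$, this is bounded for $0<|\zeta|\le1$, which is \eqref{char}.

If two solutions satisfy \eqref{char}, then $\Phi_1\Phi_2^{-1}$ is bounded near $-\omega$, because all determinants equal $1$. They coincide by Lemma \ref{rig}. So the whole family converges.

\emph{Injectivity.} If one solution satisfies \eqref{char} for both $w$ and $\tilde w$, then $Z_wZ_{\tilde w}^{-1}$ is bounded near $-\omega$. It is holomorphic elsewhere, including at $\infty$, and equals $I$ at $\lambda=0$. Hence $Z_w=Z_{\tilde w}$ and $w=\tilde w$.

\emph{Surjectivity.} Let $(S,W)$ be any finite-energy solution, and work on the line $x=x_0$ from the proof of Lemma \ref{fund}. In the Banach algebra of bounded holomorphic matrix functions on $|\zeta|<1$, consider the ordinary differential equation
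\begin{equation}\label{F}
F_t=(V-\kappa W)F+\kappa\,(WF-Fw),\qquad w=F_0^{-1}WF_0,\qquad F_0=F|_{\zeta=0}.
\end{equation}
The initial value is the entire function $\Phi(x_0,0;\cdot)$. The matrix $V-\kappa W$ is a polynomial in $\lambda$, and $WF-Fw$ vanishes at $\zeta=0$. So the right side lies in the algebra. It is locally Lipschitz in $F$ where $F_0$ is invertible, with a constant integrable in $t$. Hence there is a unique local solution.

For $\zeta\ne0$, equation \eqref{F} reads $F_t=VF-\kappa Fw$, so $\det F=1$. The function $F^\sharp(\lambda)=(F(\bar\lambda)^\dagger)^{-1}$ satisfies
\[
F^\sharp_t=VF^\sharp-\kappa F^\sharp w^\dagger,\qquad w^\dagger=(F_0^\sharp)^{-1}WF^\sharp_0,
\]
with the same initial value. Therefore $F^\sharp=F$, and $F_0$ is unitary. It follows that $w(t)\in\R^3$ and $|w|=|W|$. The right side of \eqref{F} then grows at most linearly in $\|F\|$, so $F$ exists on $[0,T]$.

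Finally, $(FZ_w)_t=VFZ_w$, so $\Phi(x_0,t)=FZ_w$. Propagation in $x$ is entire in $\lambda$, and \eqref{char} follows.
\end{proof}

\section{Solutions of the Cauchy problem}

The seed in \cite{Y} is $S=\sigma_3$, $W=b\sigma_3$. A finite-energy spin need not have a limit at infinity, so for a real constant $b$ we impose this background in the form
\begin{equation}\label{bc}
\lim_{x\to-\infty}\int_0^T|W-bS|^2dt=0.
\end{equation}
The \emph{Cauchy problem} asks for a finite-energy solution with initial value $S_0$ that satisfies \eqref{bc}.

Condition \eqref{bc} implies $|W|=|b|$ and $\gamma_-(t)=bt$. Conversely, it follows from $|W|\le|b|$ and $\gamma_-(T)=bT$, because then $|W-bS|^2\le2b^2-2b\,S\cdot W$.

Under \eqref{bc}, $S$ determines $W$. Indeed, by \eqref{eq}, the difference of two potentials for the same $S$ is parallel to $S$ and hence independent of $x$. It then vanishes by \eqref{bc}.

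\subsection{The absorbing case $b<0$}

For a finite-energy field $S(x)$, let $\mathcal D_\epsilon S$ be the one-fold DT built from the Jost solution $\psi_-$:
\begin{equation}
\mathcal D_\epsilon S=(\omega I+i\epsilon\nu)\,S\,(\omega I+i\epsilon\nu)^{-1},\qquad \nu=\nu_-(x;-\omega+i\epsilon).
\end{equation}
Convergence \emph{in energy} will mean convergence of $S(0)$, together with convergence of $S_x$ in $L^2(\R)$.

\begin{theorem}\label{T2}
Let $b<0$ and $E(S_0)<\infty$. The Cauchy problem has exactly one solution, and it exists for all $t\ge0$. Locally uniformly in $x$,
\begin{equation}\label{prod}
S(t)=\lim_{n\to\infty}\big(\mathcal D_{|b|t/n}\big)^nS^{[0]}(t).
\end{equation}
The energy is
\begin{equation}\label{law}
E(S(t))=E(S_0)-\min\{M(S_0),\,16|b|t\}.
\end{equation}
If initial data converge in energy, their solutions converge locally uniformly. For $t>0$, the map $S_0\mapsto S(t)$ is continuous in energy at $S_0$ if and only if $M(S_0)=0$. In that case \eqref{prod} also converges in energy.
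\end{theorem}

\begin{proof}
\emph{Existence.} Take $\epsilon_k=|b|\tau$, and let $p_k$ be the Bloch vector at $(0,0)$ of the Jost solution $\psi^{[k]}_-$ of $S^{[k]}$ at $\lambda_k$. By \eqref{c}, $\nu_k$ is the Bloch vector of that Jost solution at all times. Thus $S^{[k]}(t)=(\mathcal D_{|b|\tau})^kS^{[0]}(t)$.

Fix $\lambda$ with $y>0$. As $x\to-\infty$, both $\nu_k$ and the Bloch vector of $\psi^{[k]}_-(\lambda)$ approach $S^{[k]}$. Hence $L_k\psi_-^{[k]}$ is a multiple of $\psi_-^{[k+1]}$, by a factor of modulus $e^{\re\chi_k}$. Combining this with \eqref{Zk}, with \eqref{c} for $S^{[0]}$, and with Lemma \ref{jost}(a), we get
\[
|\Phi^\tau(0,t)\psi_-(0,0)|\le\exp\Big(2t\im(\lambda^2)+\sum_{j<\lfloor t/\tau\rfloor}\re\chi_j\Big).
\]
By \eqref{Lk}, every limit in Lemma \ref{comp} therefore satisfies
\begin{equation}\label{dec}
|\Phi(0,t)\psi_-(0,0)|\le\exp\big(2t\im(\lambda^2)-|b|th\big).
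\end{equation}
Now \eqref{type} gives $\gamma_-(t)\le bt$. Since $|W|\le|b|$, equality holds, and \eqref{bc} follows.

\emph{Uniqueness.} Let $u$ and $v$ be the unit vectors along $\psi_-(0,0)$ and $\psi_+(0,0)$. By \eqref{type}, Lemma \ref{jost}(c) and \eqref{gr}, every solution of the Cauchy problem satisfies
\begin{equation}\label{uu}
|\Phi u|\approx e^{-|b|th},\qquad |\Phi u^\perp|\le Ce^{|b|th}\quad(|\zeta|\le1,\ y>0).
\end{equation}
For two solutions, apply \eqref{adj} with $A_j=\Phi_ju$ and $B_j=\Phi_ju^\perp$. The exponential rates cancel, so Lemma \ref{rig} shows that the solutions coincide. Consequently the solution is global and the whole family $S^\tau$ converges. Taking $\tau=t/n$ gives \eqref{prod}.

\emph{Energy.} Put $m_0=M(S_0)/8$ and $d=\gamma_+(t)-\gamma_-(t)$. We have $d\le2|b|t$ because $|W|=|b|$. We have $d\le m_0$ by \eqref{bal}, because $M(S(t))\ge0$.

Write $v=\alpha u+\beta u^\perp$. Then $|\alpha|\le1$, and $|\beta|=|\det(u,v)|\approx e^{-m_0h}$ by \eqref{AH} and Lemma \ref{jost}(c). On the other hand, $|\Phi v|\approx e^{(|b|t-d)h}$ by \eqref{type}. Comparison with \eqref{uu} gives
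\begin{equation}\label{cmp}
|b|t-d\le\max\{-|b|t,\ |b|t-m_0\}.
\end{equation}
Hence $d=\min\{2|b|t,m_0\}$, and \eqref{bal} becomes \eqref{law}.

\emph{Continuity.} Let $S^j_0\to S_0$ in energy. The solutions have uniformly bounded energy. The argument of Lemma \ref{comp}, now without jumps, gives a subsequence that converges to a finite-energy solution with $|W|\le|b|$, and with $\Phi^j\to\Phi$.

The initial frames $g^j$ can be chosen to converge locally uniformly, so $q^j\to q$ in $L^2$. By \eqref{vol}, $\psi^j_-(0,0)\to\psi_-(0,0)$. Each solution satisfies \eqref{dec} by \eqref{c}, and so does the limit. The limit therefore solves the Cauchy problem, and the full sequence converges.

If $M(S_0)=0$, then $\limsup E(S^j(t))\le E(S_0)=E(S(t))$. So the weak convergence of $S^j_x(t)$ is strong. The same reasoning applies to \eqref{prod}, since $E(\mathcal D_\epsilon S)\le E(S)$ by \eqref{en} and Lemma \ref{jost}(a).

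If $M(S_0)>0$, let $S^j_0$ equal $S_0$ on $[-j,j]$ and be constant on each remaining half-line. These data converge to $S_0$ in energy and have $M(S_0^j)=0$. Thus $E(S^j(t))\to E(S_0)>E(S(t))$.
\end{proof}

\subsection{The amplifying case $b>0$}

\begin{theorem}\label{T3}
Let $b>0$ and $E(S_0)<\infty$.
\begin{enumerate}
\item[(a)] For all unit vectors $p$ with at most two exceptions, the solution of Theorem \ref{T1} with $w\equiv-bp$ solves the Cauchy problem for all $t\ge0$, and $E(S(t))=E(S_0)+16bt$. Different $p$ give different spin fields on every interval $[0,T]$.
\item[(b)] For every solution of the Cauchy problem on $[0,T]$, there is a time $t_*\in[0,T]$ such that
\begin{equation}\label{ign}
E(S(t))=E(S_0)+16b\max\{t-t_*,0\}.
\end{equation}
If $M(S_0)>0$, then $t_*=0$. If $M(S_0)=0$, every $t_*\in[0,T]$ occurs.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Here $Z_w=\exp(-\kappa btp)$. Let $\xi_p$ be a unit column with Bloch vector $p$. For any column $\xi$,
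\begin{equation}\label{Zxi}
|Z_w\xi|^2=e^{-2bth}|\xi_p^\dagger\xi|^2+e^{2bth}|\det(\xi,\xi_p)|^2.
\end{equation}
The functions $f_\pm=\det(\psi_\pm(0,0),\xi_p)$ are holomorphic and bounded by $1$. Call $p$ exceptional for a given sign if $f_\pm\equiv0$ or $m(f_\pm)>0$. Two exceptional vectors for the same sign would give $|\psi_\pm(0,0)|\le Ce^{-ch}$ with $c>0$, contrary to Lemma \ref{jost}(c). So there are at most two in all.

For any other $p$, formulas \eqref{char}, \eqref{Zxi} and \eqref{AH} give $|\Phi\psi_\pm(0,0)|\approx e^{bth}$. By \eqref{type}, $\gamma_-(t)=bt$ and $\gamma_+(t)=-bt$. This gives \eqref{bc}, and the energy follows from \eqref{bal}. The spin fields differ by Theorem \ref{T1}, because $S$ determines $W$.

(b) Put $m(t)=M(S(t))/8$. Fix $s<T$, and put $\ell=T-s$ and $d=m(T)-m(s)$. Then $d\le m(T)$, and $d\le2b\ell$ by \eqref{bal}.

Let $\Psi=\Phi(0,s)\Phi(0,T)^{-1}$, and let $u,v$ be the unit vectors along $\psi_-(0,T)$ and $\psi_+(0,T)$. Apply Lemmas \ref{fund}--\ref{evol} to the solution restarted at time $s$. They give
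\[
|\Psi u|\approx e^{-b\ell h},\quad |\Psi v|\approx e^{(b\ell-d)h},\quad |\det(u,v)|\approx e^{-m(T)h},\quad \|\Psi\|\le Ce^{b\ell h}
\]
near $\zeta=0$. As in \eqref{cmp}, we obtain $d=\min\{2b\ell,m(T)\}$. That is,
\[
m(s)=\max\{m(T)-2b(T-s),0\}.
\]
By \eqref{bal}, this is \eqref{ign} with $t_*=\max\{T-m(T)/(2b),0\}$. If $m(0)>0$, then $t_*=0$.

Now let $m(0)=0$. Repeat the existence proof of Theorem \ref{T2} with $\epsilon_k=b\tau$ and with $\psi_+$ in place of $\psi_-$. It yields a finite-energy solution with $|W|\le b$ and
\[
|\Phi(0,t)\psi_+(0,0)|\le\exp\big(-2t\im(\lambda^2)-bth\big).
\]
Hence $\gamma_+(t)=bt$. By \eqref{bal}, $0\le m(t)=\gamma_-(t)-bt\le0$. So this solution satisfies \eqref{bc} and has constant energy. Follow it up to time $t_*$, and continue with a solution from (a).
\end{proof}

\subsection{Examples}

Take $S_0=\sigma_3$ and $b>0$. Then $\psi_-(0,0)=(1,0)^T$ and $\psi_+(0,0)=(0,1)^T$, so the exceptional vectors are exactly $p=\pm\sigma_3$. Every other $p$ gives a solution that leaves the uniform state spontaneously. By \eqref{bal}, it has $E(S(t))=M(S(t))=16bt$. Thus fields with positive resonant energy exist. If such a field is used as initial value for some $b<0$, then by \eqref{law} it becomes uniform in finite time.

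The 1-soliton obtained from the seed $S=\sigma_3$, $W=b\sigma_3$ has finite energy and satisfies \eqref{bc}, because its Darboux matrix becomes diagonal exponentially fast as $x\to\pm\infty$. For $b<0$ it is the only solution with its initial value. For $b>0$, a continuum of other solutions starts from the same spin field.

\section{Conclusion}

In this paper, the DT of the M-XCIX equation has been extended from a source of special solutions to a description of all finite-energy solutions. The seed is the solution of the ordinary HFE, and the potential $W$ is the accumulated effect of infinitely many Darboux steps near $\lambda=-\omega$. No smallness, weighted decay, extra smoothness or spectral assumption on the data is needed.

The Cauchy problem is uniquely solvable for $b<0$ and is never uniquely solvable for $b>0$. In both cases, the only part of the energy that can be exchanged with the potential is the resonant energy $M$.

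We have not obtained a rate of convergence in \eqref{prod}, and we have not studied the long-time shape of the solutions. It would also be interesting to treat several potentials with different poles, as well as the third-order equations of \cite{Zh}.

\end{document}
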